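\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemma}[theo]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[theo]{\sc Definition}
\newtheorem{remark}[theo]{\sc Remark}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\huz}{H^1_0(\Omega)}
\newcommand{\elle}[1]{L^{#1}(\Omega)}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\D}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\mis}{\operatorname{meas}}

\title[Singular quadratic growth terms]{Short proofs of existence and nonexistence for elliptic equations with singular quadratic growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative solutions of Dirichlet problems modelled on
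$$
\begin{cases}
-\Delta u+\dfrac{|\D u|^2}{(1-u)^\gamma}=g & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
$$
Boccardo, Leonori, Orsina and Petitta proved existence for every nonnegative $g\in\elle1$ if $\gamma\ge2$, and nonexistence for large $g$ if $\gamma<2$. We deduce their existence theorem and their principal nonexistence theorem from one elementary inequality. A separate argument extends nonexistence to measurable coefficients and general singularities.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\rn$, $N\ge1$, be open and bounded. We study the problem
\begin{equation}\label{main}
\begin{cases}
-\dive(M(x)\D u)+h(u)|\D u|^2=g & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $0\le g\in\elle1$, and $M$ is a measurable symmetric matrix with
\begin{equation}\label{ell}
M(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |M(x)|\le\beta\qquad(0<\alpha\le\beta)
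\end{equation}
for almost every $x$ and all $\xi\in\rn$. The function $h:[0,\si)\to[0,+\infty)$, with $0<\si<+\infty$, is continuous and nondecreasing. The model case is $M\equiv I$, $\si=1$ and $h(s)=(1-s)^{-\gamma}$, $\gamma>0$.

For nonsingular $h$, the existence theory goes back to \cite{bmp}, \cite{bbm} and \cite{bg}; see \cite{po} for an approach through Fatou's lemma. Singularities at $s=0$ are treated in \cite{a6} and \cite{b}, and a sign-changing singularity at a positive level in \cite{gs}. Problem \eqref{main} was studied by Boccardo, Leonori, Orsina and Petitta \cite{blop}, who assume in addition that $h$ is strictly increasing and unbounded. We use their notion of solution.

\begin{dhef}\label{def}
A solution of \eqref{main} is a function $u\in\huz$ such that $0\le u<\si$ almost everywhere, $h(u)|\D u|^2\in\elle1$, and
$$
\io M\D u\cdot\D\vp+\io h(u)|\D u|^2\vp=\io g\vp
\qquad\forall\vp\in\huz\cap\elle\infty.
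$$
\end{dhef}

Our purpose is to give short proofs of the two principal theorems of \cite{blop}. The first is \cite[Theorem 1.2]{blop}.

\begin{theo}\label{exist}
If $\int_0^\si\sqrt{h(s)}\,ds=+\infty$, then \eqref{main} has a solution for every nonnegative $g\in\elle1$.
\end{theo}

The proof in \cite{blop} rests on the existence theorem of \cite{bbm} and on the theorem of \cite{bm} about almost everywhere convergence of gradients. It then proves strong convergence of the truncations and carries out two equiintegrability arguments. We use neither theorem, and no equiintegrability argument. Apart from basic properties of $\huz$, we need only Schauder's fixed point theorem.

The second result concerns large data.

\begin{theo}\label{nonex}
Let $M\equiv I$, and suppose that $h(s)\le A(\si-s)^{-\gamma}$ on $[0,\si)$ for some $A>0$ and $\gamma\in[1,2)$. For every ball $B\subset\Omega$ there is $\mu>0$ such that \eqref{main} has no solution if $g\ge\mu$ almost everywhere in $B$.
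\end{theo}

\begin{remark}
In \cite[Theorem 1.10]{blop} it is assumed that $(\si-s)^\gamma h(s)$ has a finite positive limit at $\si$, and that $g=\la f$ with $f\in\elle p$, $p>\frac N2$, $f\ge\rho>0$ in $\Omega$. The conclusion is nonexistence for large $\la$. This follows from Theorem \ref{nonex}, for $\la\ge\mu/\rho$.
\end{remark}

As in \cite{blop}, the obstruction is that $u$ would have to equal $\si$ on a ball. There this is shown by passing to a semilinear equation, analysing a singular shooting problem, and building a radial subsolution from its solutions. We compare $u$ directly with a power of a cutoff function. Power barriers are classical for dead core problems (see \cite{di}, \cite{ps}). The point here is that such a barrier works in the original equation, with no change of unknown.

Both proofs are applications of Lemma \ref{key} below. Its exponential test function is of the kind used in \cite{bmp}, and the separate treatment of the positive and negative parts of $u_n-u$ comes from \cite{bbm}. Estimate \eqref{tail} is the one used in \cite{bg} and \cite{blop}, and the use of Poincar\'e's inequality to obtain $u<\si$ is from \cite[Remark 1.3]{blop}.

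The last theorem goes beyond \cite{blop}, and is not needed for the first two. Its proof uses De Giorgi's local bound for subsolutions.

\begin{theo}\label{general}
There is $C=C(N,\alpha,\beta)$ such that \eqref{main} has no solution if $g\ge\mu>0$ almost everywhere in a ball of radius $R$ contained in $\Omega$, and
$$
R\sqrt\mu>C\Big(\sqrt\si+\int_0^\si\sqrt{h(s)}\,ds\Big).
$$
\end{theo}

Thus, for every $M$ and $h$ as above, we have the following alternative:
\begin{itemize}
\item[i)] if $\sqrt h\notin L^1(0,\si)$ (in the model, $\gamma\ge2$), then \eqref{main} is solvable for all nonnegative $g\in\elle1$;
\item[ii)] if $\sqrt h\in L^1(0,\si)$ (in the model, $\gamma<2$), then \eqref{main} has no solution once $g$ is large enough on a given ball.
\end{itemize}

Section 2 contains the basic inequality and the proof of Theorem \ref{exist}. Theorem \ref{nonex} is proved in Section 3, and Theorem \ref{general} in Section 4. In Section 5 we recover, for completeness, the other three theorems stated in the introduction of \cite{blop}.

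\medskip

{\bf Notation.} For $s\ge0$ and $k>0$ we write $T_k(s)=\min\{s,k\}$. We recall that the gradient of a Sobolev function vanishes almost everywhere on each of its level sets. Consequently $T_k$ is continuous, for the strong topology, on the nonnegative functions of $\huz$.

\section{Proof of Theorem \ref{exist}}

We begin with the inequality. It holds because, on the set where $u$ lies below a function $w\le k<\si$, the equation is not singular.

\begin{lemma}\label{key}
Let $u\in\huz$ satisfy $0\le u<\si$ and
$$
-\dive(M\D u)+b=F,\qquad b,F\in\elle1,\qquad b\le h(u)|\D u|^2,
$$
with test functions in $\huz\cap\elle\infty$. Let $w\in\huz$ with $0\le w\le k<\si$, and set
$$
y=(w-u)^+,\qquad K=\frac{2h(k)+1}{\alpha},\qquad \vp=e^{Ky}-1.
$$
Then
\begin{equation}\label{ineq}
\io|\D y|^2\le\io M\D w\cdot\D\vp+\io\big(2h(w)|\D w|^2-F\big)\vp.
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le y\le k$, the function $\vp$ is an admissible test function, and
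$$
\alpha K\io e^{Ky}|\D y|^2\le\io M\D(w-u)\cdot\D\vp=\io M\D w\cdot\D\vp+\io(b-F)\vp.
$$
Where $\vp\ne0$ we have $u<w\le k$ and $\D u=\D w-\D y$, so that
$$
b\le 2h(w)|\D w|^2+2h(k)|\D y|^2.
$$
As $0\le\vp\le e^{Ky}$ and $\alpha K-2h(k)=1$, \eqref{ineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
{\sl Step 1: approximation.} Let $0<k_n\uparrow\si$. For fixed $n$ and $v\in\huz$, put $\bar v=T_{k_n}(v^+)$ and
$$
F_n(v)=\min\{n(k_n-\bar v),\,g\}-\min\{n\bar v,\,h(\bar v)|\D v|^2\}.
$$
We have $|F_n(v)|\le n\si$, so $F_n:\huz\to\elle2$ has bounded range, and it is continuous by dominated convergence. The inverse of $-\dive(M\D\,\cdot\,)$ is compact from $\elle2$ to $\huz$. Schauder's theorem therefore gives $u_n\in\huz$ with $-\dive(M\D u_n)=F_n(u_n)$.

The right hand side is nonnegative where $u_n<0$, and nonpositive where $u_n>k_n$. Testing with $u_n^-$ and with $(u_n-k_n)^+$, we get $0\le u_n\le k_n$. Hence
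\begin{equation}\label{app}
-\dive(M\D u_n)+b_n=g_n,
\end{equation}
where
$$
b_n=\min\{nu_n,\,h(u_n)|\D u_n|^2\}\ge0,\qquad 0\le g_n=\min\{n(k_n-u_n),\,g\}\le g.
$$

{\sl Step 2: estimates.} Testing \eqref{app} with $u_n$ gives $\alpha\io|\D u_n|^2\le\si\io g$. Along a subsequence, $u_n\to u$ weakly in $\huz$ and almost everywhere, with $0\le u\le\si$.

Next, for $0\le k<\si$, test \eqref{app} with $\frac1\eps T_\eps((u_n-k)^+)$, drop the principal term, and let $\eps\to0$. Since $b_n=0$ almost everywhere on $\{u_n=k\}$, we obtain
\begin{equation}\label{tail}
\int_{\{u_n\ge k\}}b_n\le\int_{\{u_n>k\}}g.
\end{equation}
In particular $\io b_n\le\io g$.

{\sl Step 3: convergence of the truncations.} Fix $0<k<\si$, and let
$$
y_n=(T_k(u)-u_n)^+,\qquad \vp_n=e^{Ky_n}-1,\qquad z_n=(u_n-u)^+,
$$
with $K$ as in Lemma \ref{key}. These sequences are bounded in $\huz\cap\elle\infty$ and tend to zero almost everywhere, hence also weakly in $\huz$. Lemma \ref{key}, applied to \eqref{app} with $w=T_k(u)$, gives
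$$
\io|\D y_n|^2\le\io M\D T_k(u)\cdot\D\vp_n+2h(k)\io|\D T_k(u)|^2\vp_n\longrightarrow0.
$$
Testing \eqref{app} with $z_n$, and using $b_n\ge0$, gives
$$
\alpha\io|\D z_n|^2\le\io g z_n-\io M\D u\cdot\D z_n\longrightarrow0.
$$
Now $T_k(u_n)=T_k(u+z_n)-y_n$, as one checks separately on $\{u_n\ge u\}$ and on $\{u_n<u\}$. Therefore $T_k(u_n)\to T_k(u)$ strongly in $\huz$.

{\sl Step 4: passage to the limit.} By Step 3,
$$
a_n:=h(T_k(u_n))|\D T_k(u_n)|^2\longrightarrow a:=h(T_k(u))|\D T_k(u)|^2\quad\text{in }\elle1.
$$
Moreover $b_n\chi_{\{u_n<k\}}=\min\{nu_n,a_n\}$, which differs from $a$ by at most $|a_n-a|+(a-nu_n)^+$. The last term tends to zero in $\elle1$ by dominated convergence, because $nu_n\to+\infty$ where $u>0$, and $a=0$ almost everywhere on $\{u=0\}$. Thus
\begin{equation}\label{conv}
b_n\chi_{\{u_n<k\}}\longrightarrow a\quad\text{in }\elle1,
\qquad
\int_{\{u<k\}}h(u)|\D u|^2=\io a\le\io g.
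\end{equation}
Let $\Phi(s)=\int_0^s\sqrt{h(t)}\,dt$. Poincar\'e's inequality for $\Phi(T_k(u))$ yields
$$
\Phi(k)^2\mis(\{u\ge k\})\le C_\Omega\io a\le C_\Omega\io g.
$$
By hypothesis $\Phi(k)\to+\infty$ as $k\to\si$, so $u<\si$ almost everywhere. It follows that $g_n\to g$ in $\elle1$ and, by \eqref{conv}, that $b:=h(u)|\D u|^2$ belongs to $\elle1$. Finally, by \eqref{conv} and \eqref{tail},
$$
\limsup_{n\to\infty}\io|b_n-b|\le\int_{\{u\ge k\}}(g+b),
$$
and the right hand side tends to zero as $k\to\si$. Hence $b_n\to b$ in $\elle1$. Passing to the limit in \eqref{app}, we find that $u$ is a solution of \eqref{main}.
\end{proof}

\section{Nonexistence of solutions}

\begin{proof}[Proof of Theorem \ref{nonex}]
Fix a smooth function $\zeta:\rn\to[0,1]$ which vanishes on a ball $B'\subset B$ and equals $1$ outside a compact subset of $B$. Let $m=\frac{2}{2-\gamma}$, so that $m\ge2$ and $2m-2=m\gamma$. For $0<k<\si$ define
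$$
w=k(1-\zeta^m)\in C^2_c(B).
$$
Then $0\le w\le k$, and $w=k$ on $B'$. Since $\si-w\ge\si\zeta^m$, we have
$$
|\D w|^2\le\si^2m^2\zeta^{m\gamma}|\D\zeta|^2\le\si^{2-\gamma}m^2(\si-w)^\gamma|\D\zeta|^2.
$$
Consequently
$$
-\Delta w+2h(w)|\D w|^2\le\mu:=\si\|\Delta(\zeta^m)\|_\infty+2A\si^{2-\gamma}m^2\|\D\zeta\|_\infty^2,
$$
and $\mu$ does not depend on $k$.

Suppose that $g\ge\mu$ in $B$ and that $u$ is a solution. Apply Lemma \ref{key} with $b=h(u)|\D u|^2$ and $F=g$. Since $\vp\ge0$ vanishes outside $B$,
$$
\io|\D(w-u)^+|^2\le\int_B\big(-\Delta w+2h(w)|\D w|^2-g\big)\vp\le0.
$$
Hence $u\ge w=k$ almost everywhere in $B'$. Letting $k\to\si$ gives $u\ge\si$ in $B'$, against Definition \ref{def}.
\end{proof}

\begin{remark}
The method can give the exact threshold. Take $\Omega=(-1,1)$, $h(s)=(1-s)^{-1}$ and $g\equiv\la$, as in \cite[Example 1.4]{blop}; the function $1-x^2$ is a solution for $\la=6$. After enlarging $K$, the factor $2$ in \eqref{ineq} may be replaced by $1+\eps$. With $\zeta=(|x|-r)^+/(1-r)$ and $w=k(1-\zeta^2)$, one has
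$$
-w''+(1+\eps)h(w)(w')^2\le\frac{6+4\eps}{(1-r)^2}.
$$
Taking $r$ and $\eps$ small, we see that there is no solution for any $\la>6$.
\end{remark}

\section{Proof of Theorem \ref{general}}

We use De Giorgi's estimate \cite[Theorem 8.17]{gt} in the following form (for $N=1$, add a dummy variable). If $0\le v\in H^1(B_{2r})$ and $\dive(M\D v)\ge0$ weakly, then
\begin{equation}\label{dg}
\operatorname*{ess\,sup}_{B_r}v\le C(N,\alpha,\beta)\Big(r^{-N}\int_{B_{2r}}v^2\Big)^{1/2}.
\end{equation}
We combine it with a summation over dyadic levels, a familiar device for conditions of Keller--Osserman type. For related results on semilinear equations with rough coefficients, see \cite{ss} and the references there.

For $0\le s<\si$ set
$$
H(s)=\frac1\alpha\int_0^sh(t)\,dt,\qquad V(s)=\int_s^\si e^{-H(t)}\,dt,\qquad q(s)=V(s)e^{H(s)}.
$$
Up to a sign and an additive constant, $V$ is the change of unknown used in \cite{blop}.

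\begin{lemma}\label{change}
Let $u$ be a solution of \eqref{main}, and let $v=V(u)$. For every nonnegative $\phi\in\huz\cap\elle\infty$,
\begin{equation}\label{sub}
\io ge^{-H(u)}\phi\le-\io M\D v\cdot\D\phi.
\end{equation}
Equality holds if $M\equiv I$ and $\alpha=1$.
\end{lemma}

\begin{proof}
Test the equation with $\phi e^{-H(T_k(u))}$, $k<\si$. The terms that are quadratic in $\D u$ add up to
$$
\io\phi\,e^{-H(T_k(u))}h(u)\Big(|\D u|^2-\frac1\alpha\chi_{\{u<k\}}M\D u\cdot\D u\Big).
$$
The part of this integral over $\{u<k\}$ is nonpositive, and is zero if $M\equiv I$ and $\alpha=1$. The part over $\{u\ge k\}$ tends to zero as $k\to\si$, since $h(u)|\D u|^2\in\elle1$ and $u<\si$. The other terms pass to the limit by dominated convergence, and $\D v=-e^{-H(u)}\D u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $H'$ is nondecreasing,
$$
H'(s)V(s)\le\int_s^\si H'(t)e^{-H(t)}\,dt\le e^{-H(s)}.
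$$
Hence $H'q\le1$ and $q'=H'q-1\le0$. In particular $q\le q(0)\le\si$, and
$$
\frac1{\sqrt q}=H'\sqrt q-2(\sqrt q)'\le\sqrt{H'}-2(\sqrt q)'.
$$
Define $s_j\uparrow\si$ by $V(s_j)=2^{-j}V(0)$, $j\ge0$. As $(-\log V)'=1/q$, the integral of $1/q$ over $(s_{j-1},s_j)$ equals $\log2$. Since $q$ is nonincreasing, it follows that
\begin{equation}\label{sum}
\log2\,\sum_{j\ge1}\sqrt{q(s_j)}\le\int_0^\si\frac{ds}{\sqrt{q(s)}}\le2\sqrt\si+\frac1{\sqrt\alpha}\int_0^\si\sqrt{h(s)}\,ds.
\end{equation}

Let $u$ be a solution, with $g\ge\mu$ in $B_R(x_0)\subset\Omega$, and let $v=V(u)$. Suppose that $u\ge s_j$ almost everywhere in a ball $B_\delta(x)\subset B_R(x_0)$. In this ball $v\le V(s_j)$ and $e^{-H(u)}=v/q(u)\ge v/q(s_j)$. Take $\eta\in C_c^\infty(B_\delta(x))$ with $\eta=1$ on $B_{\delta/2}(x)$ and $|\D\eta|\le4/\delta$. Choosing $\phi=v\eta^2$ in \eqref{sub} and using Young's inequality, we obtain
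$$
\frac{\mu}{q(s_j)}\int_{B_{\delta/2}(x)}v^2\le\frac{\beta^2}{\alpha}\io v^2|\D\eta|^2\le C(N,\alpha,\beta)\,\delta^{N-2}V(s_j)^2.
$$
By \eqref{sub} we have $\dive(M\D v)\ge0$, so \eqref{dg} gives
$$
v\le\frac{C_1}{\delta}\sqrt{\frac{q(s_j)}{\mu}}\;V(s_j)\quad\text{almost everywhere in }B_{\delta/4}(x),
$$
with $C_1=C_1(N,\alpha,\beta)$. For $\delta=\delta_j:=2C_1\sqrt{q(s_j)/\mu}$, this says that $u\ge s_{j+1}$ in $B_{\delta_j/4}(x)$.

Therefore, if $u\ge s_j$ in $B_r(x_0)$ with $\delta_j<r\le R$, then $u\ge s_{j+1}$ in $B_{r-\delta_j}(x_0)$. By \eqref{sum} and $q(s_0)\le\si$, the hypothesis of the theorem, with a suitable $C$, ensures that $d:=\sum_{j\ge0}\delta_j<R$. Starting from $u\ge s_0=0$ in $B_R(x_0)$, we find by induction that $u\ge\si$ almost everywhere in $B_{R-d}(x_0)$, a contradiction.
\end{proof}

\section{The case $g=\la f$}

Let $0\le f\in\elle p$, with $p>\frac N2$ and $p\ge1$. Let $\Lambda_f$ be the supremum of the $\la>0$ for which \eqref{main}, with $g=\la f$, has a solution with $\|u\|_\infty<\si$. We now recover Theorems 1.7, 1.8 and 1.9 of \cite{blop}. The arguments are essentially those given there, except that existence is deduced from Theorem \ref{exist}.

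For $0<k<\si$, the function $h_k(s)=h(s)+(s-k)^+(\si-s)^{-2}$ satisfies the hypothesis of Theorem \ref{exist}. Let $\tilde u$ be a solution of \eqref{main} with $h_k$ in place of $h$ and with $g=\la f$. If $\tilde u\le k$, then $\tilde u$ also solves the original problem.

\medskip

i) {\sl For small $\la$ there is a solution with $\|u\|_\infty<\si$, so $\Lambda_f>0$.} Take $k=\si/2$. Since $\tilde u\ge0$ and $-\dive(M\D\tilde u)\le\la f$, Stampacchia's estimate \cite{st} gives $\|\tilde u\|_\infty\le C(\Omega,\alpha,p)\la\|f\|_p$. This is at most $k$ for small $\la$.

\medskip

ii) {\sl If $M\equiv I$, there is exactly one solution for each $0<\la<\Lambda_f$, and it is nondecreasing in $\la$.} Take $\alpha=1$, and let $u_1$, $u_2$ be solutions with data $g_1\le g_2$. Following \cite{as}, use the equality in \eqref{sub} with $\phi=(V(u_2)-V(u_1))^+$. Since $u_1>u_2$ where $\phi>0$,
$$
\io|\D\phi|^2=\io\big(g_1e^{-H(u_1)}-g_2e^{-H(u_2)}\big)\phi\le0.
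$$
Thus $u_1\le u_2$, which proves uniqueness and monotonicity. If $\la<\Lambda_f$, there is a solution $u'\le k<\si$ for some $\la'>\la$. It also solves the problem with $h_k$, so the same comparison gives $\tilde u\le u'\le k$. Hence $\tilde u$ is the required solution.

\medskip

iii) {\sl If $h\in L^1(0,\si)$ and $f\not\equiv0$, there is no solution for $\la>\la_1e^{H(\si)}V(0)$.} Here $\la_1$ is the first Dirichlet eigenvalue of $-\dive(M\D\,\cdot\,)$ with weight $f$. Let $\vp_1\ge0$ be a corresponding eigenfunction; it is bounded, and $\io f\vp_1>0$. If $u$ is a solution, then $V(0)-V(u)\in\huz$, and \eqref{sub} with $\phi=\vp_1$ gives
$$
\la e^{-H(\si)}\io f\vp_1\le\la_1\io f\vp_1\big(V(0)-V(u)\big)\le\la_1V(0)\io f\vp_1.
$$
Hence $\la\le\la_1e^{H(\si)}V(0)$.

\end{document}
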